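\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=2.5cm, left=2cm, right=2cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\vol}{vol}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of residual finiteness for extensions of\\
non-uniform arithmetic lattices in $\SU(d,1)$}
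\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	A theorem of Hill says that a non-uniform arithmetic lattice in $\SU(d,1)$, $d\ge 2$,
	has residually finite pre-image in every connected covering group, provided that some
	commensurable lattice has non-zero inner cohomology in degree one.
	We give a short proof, whose main step is to take the point of a closed convex set of
	$2$-forms which lies nearest to the K\"ahler form.
	The proof uses neither algebraic geometry nor automorphic representations.
	Combined with a non-vanishing theorem of Shimura, it also shows that the
	hypothesis on inner cohomology can be dropped, in every dimension.
\end{abstract}

\section{Introduction}

Fix $d\ge 2$ and put $G=\SU(d,1)$.
As $\pi_1(G)$ is infinite cyclic, the universal covering group sits in a central extension
\[
	1\to\Z\to\tilde G\to G\to 1,
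\]
and the other connected covers of $G$ are the groups $\tilde G/n\Z$ with $n\ge 1$.
An arithmetic subgroup $\Gamma\subset G$ has pre-images $\tilde\Gamma$ and
$\tilde\Gamma^{(n)}=\tilde\Gamma/n\Z$ in these covers, and we are concerned with their residual finiteness.
The question is of interest for the following reasons.
\begin{enumerate}
	\item
	Its analogue in higher rank can have a negative answer.
	Deligne \cite{deligne} showed this for the pre-image of $\Sp_{2g}(\Z)$, $g \ge 2$,
	in the universal cover of $\Sp_{2g}(\R)$.
	\item
	A positive answer for $\tilde\Gamma^{(n)}$ provides a multiplier system of weight $\frac1n$
	on a finite index subgroup of $\Gamma$ (see \cite{hill-fractional}).
\end{enumerate}

For cocompact arithmetic groups defined by Hermitian forms over CM fields, residual finiteness
is due to Hill \cite{hill-fractional} and to Stover and Toledo \cite{st2}, after the first examples were found in \cite{st1}.
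The arithmetic groups with cusps are those defined by Hermitian forms over imaginary quadratic fields.
For such a group, let $X_\Gamma$ be the quotient of the complex $d$-ball by $\Gamma$, and let
$H^1_!(X_\Gamma,\C)\subset H^1(X_\Gamma,\C)$ be the \emph{inner cohomology}, consisting of the classes which come from
cohomology with compact supports.
Our purpose is to give a simple proof of the main result of \cite{hill-cusps}:

\begin{theorem}[{\cite[Theorem 2]{hill-cusps}}]
	\label{thm:main}
	Suppose that $\Gamma\subset\SU(d,1)$ is an arithmetic subgroup with cusps, and that
	$H^1_!(X_{\Gamma'},\C)\ne0$ for some $\Gamma'$ commensurable with $\Gamma$.
	Then $\tilde\Gamma$ is residually finite, and so is $\tilde\Gamma^{(n)}$ for every $n\ge1$.
\end{theorem}

Like the earlier authors, we show that on some finite cover of $X_\Gamma$ the class of the K\"ahler form $\omega$
is a sum of cup products of classes of degree one.
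The difference lies in how this is shown.
The proof in \cite{hill-cusps} uses the toroidal compactification, an ampleness theorem of Di Cerbo and Di Cerbo,
and the Hard Lefschetz Theorem.
It then passes to the limit of the inner cohomology over all levels, and uses the semi-simplicity of this limit
together with the decomposition of its congruence part into automorphic representations.

We need none of these results, because we work with differential forms in place of cohomology classes.
Let $\alpha$ be a non-zero square-integrable harmonic $1$-form, and let $\beta$ be its rotation by the complex structure.
The inner product of $\alpha\wedge\beta$ with $\omega$ is $\|\alpha\|^2$, which is not zero.
This replaces the Hard Lefschetz Theorem.
A convexity argument then shows that $\omega$ is cohomologous to a linear combination of Hecke translates of $\alpha\wedge\beta$.
This replaces the representation theory, and depends only on the density of the rational points in $G$.

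The hypothesis of Theorem~\ref{thm:main} is used only to supply a non-zero class with a square-integrable representative.
It is easy to see that every class of degree one has such a representative, and Shimura \cite{shimura} proved
that non-zero classes exist at some level. We therefore get more:

\begin{theorem}
	\label{thm:all}
	For every $d\ge2$ and every arithmetic subgroup $\Gamma\subset\SU(d,1)$ with cusps,
	$\tilde\Gamma$ and all of the $\tilde\Gamma^{(n)}$ are residually finite.
\end{theorem}

The case $d=2$ was recently proved by Hill \cite{hill-picard}, who verified the hypothesis of Theorem~\ref{thm:main}
by means of Rogawski's endoscopic classification.
As far as we know, Theorem~\ref{thm:all} is new for $d\ge3$.

\bigskip

Section 2 gives a direct proof of the criterion which relates cup products to residual finiteness.
Section 3 lists the standard facts that we use.
Theorem~\ref{thm:main} is proved in section 4.
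Theorem~\ref{thm:all} is proved in section 5, which is the only place where Shimura's theorem is needed.

\section{A group theoretical criterion}

Let $(v,w)=\bar v^tJw$ be the Hermitian form of signature $(d,1)$ preserved by $G$.
The ball $\cH\subset\Proj^d(\C)$ is the set of negative lines, and is the base of the circle bundle
$Q=\{v\in\C^{d+1}:(v,v)=-1\}$.
The $1$-form $\im(v,\dd v)$ on $Q$ is $G$-invariant.
Its exterior derivative takes the value $2\im(u,w)$ on tangent vectors $u,w$, and is the pull-back of the invariant
K\"ahler form $\omega$ of $\cH$. (This fixes our normalization of the metric.)

Choose $v_0\in Q$, and pull $\im(v,\dd v)$ back to $\tilde G$ by the map $g\mapsto gv_0$.
We obtain a left-invariant $1$-form $\kappa$ on $\tilde G$ with
\[
	\dd\kappa=\omega,
\]
where forms on $\cH$ are identified with their pull-backs to $\tilde G$.

The next lemma is a version of the criterion used in \cite{st1,hill-fractional,st2,hill-cusps}, and the idea of
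using a nilpotent quotient comes from those papers.
We construct the quotient from an iterated integral, in the manner of Chen \cite{chen},
which avoids having to identify the cohomology class of the extension.

\begin{lemma}
	\label{lem:criterion}
	Let $\Gamma\subset G$ be finitely generated. Suppose that
	\[
		\omega=\alpha_1\wedge\beta_1+\cdots+\alpha_r\wedge\beta_r+\dd\lambda,
	\]
	where $\alpha_i,\beta_i,\lambda$ are smooth real $\Gamma$-invariant $1$-forms on $\cH$, and
	the $\alpha_i,\beta_i$ are closed.
	Then $\tilde\Gamma/n\Z$ is residually finite for every $n\ge0$.
\end{lemma}

\begin{proof}
	Since $\tilde G$ is simply connected, there are functions $a_i,b_i,c$ on $\tilde G$ with
	\[
		\dd a_i=\alpha_i,\qquad \dd b_i=\beta_i,\qquad \dd c=\kappa-\lambda-\sum a_i\beta_i ;
	\]
	the last form is closed by hypothesis.
	Let $\gamma\in\tilde\Gamma$ act on $\tilde G$ by left translation.
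	The functions $A_i=\gamma^*a_i-a_i$ and $\gamma^*b_i-b_i$ have derivative zero, so they are constant.
	The same is then true of $\gamma^*c-c+\sum A_ib_i$.
	Hence $\tilde\Gamma$ preserves the flag of function spaces
	\[
		0\subset\R\subset\Span(1,b_1,\ldots,b_r)\subset\Span(1,b_1,\ldots,b_r,c),
	\]
	and acts trivially on the successive quotients.
	If $\rho$ denotes its representation on the largest space, then $\Delta=\rho(\tilde\Gamma)$ is
	finitely generated and nilpotent.

	We claim that $\rho$ is injective on the central subgroup $\Z$.
	Let $h_t\in G$ act as $e^{it}$ on $v_0$, as $e^{-it}$ on a line orthogonal to $v_0$, and trivially on the
	orthogonal complement of both.
	For $m\ge1$, the loop $(h_t)_{0\le t\le2\pi m}$ lifts to a path in $\tilde G$ from $1$ to $\zeta^m$, where
	$\zeta$ is a fixed element of the central subgroup.
	This path lies over a single point of $\cH$, so $\lambda$ and the $\beta_i$ vanish along it, whereas $\kappa=-\dd t$.
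	Thus $c(\zeta^m)-c(1)=-2\pi m\ne0$.
	It follows that $\rho(\zeta)$ has infinite order, which proves the claim.

	By the claim, the homomorphism $\tilde\Gamma/n\Z\to\Gamma\times\big(\Delta/\rho(n\Z)\big)$ is injective.
	Both factors are residually finite, since they are finitely generated, the first is linear and the second is nilpotent.
\end{proof}

\section{Background and notation}

\subsection{Arithmetic groups and their quotients}

From now on $J$ has entries in an imaginary quadratic field $k\subset\C$, and $\G(\Q)$ denotes the group
$G\cap\SL_{d+1}(k)$ of rational points.
An \emph{arithmetic subgroup} is a subgroup of $G$ commensurable with $G\cap\SL_{d+1}(\cO_k)$.
We call it \emph{neat} if it lies in $\G(\Q)$ and, for each of its elements, the group generated by the eigenvalues
contains no root of unity other than $1$.
We use the following standard facts (see \cite{borel} and \cite[Theorem 7.7]{pr}).
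\begin{itemize}
	\item
	Arithmetic subgroups are finitely generated, and have neat subgroups of finite index.
	\item
	If $\Gamma$ is neat, then $X_\Gamma=\Gamma\backslash\cH$ is a complete K\"ahler manifold of finite volume,
	whose cohomology is finite dimensional.
	\item
	The group $\G(\Q)$ is dense in $G$, and conjugation by its elements takes arithmetic subgroups to arithmetic subgroups.
\end{itemize}

\subsection{Differential forms}
\label{sec:forms}

Let $\Gamma$ be neat and $X=X_\Gamma$.
We regard forms on $X$ as $\Gamma$-invariant forms on $\cH$.
Forms and cohomology have real coefficients unless otherwise stated, and measurable forms are identified if they agree almost everywhere.

\begin{itemize}
	\item
	\emph{Inner products.}
	For measurable $r$-forms $\xi,\eta$ on $\cH$, both invariant under some neat arithmetic subgroup $\Lambda$, put
	\[
		\langle\xi,\eta\rangle=\frac{1}{\vol(X_\Lambda)}\int_{X_\Lambda}\xi\wedge*\eta,
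		\qquad \|\xi\|^2=\langle\xi,\xi\rangle .
	\]
	The integral converges if both forms are square-integrable on $X_\Lambda$, or if one is bounded and the other integrable.
	Its normalized value does not depend on $\Lambda$.
	Each $g\in\G(\Q)$ induces an isometry $X_{g^{-1}\Lambda g}\to X_\Lambda$, so
	\begin{equation}
		\label{eq:unitary}
		\langle g^*\xi,g^*\eta\rangle=\langle\xi,\eta\rangle .
	\end{equation}

	\item
	\emph{Hecke operators.}
	For $g\in\G(\Q)$, write $\Gamma g\Gamma$ as a disjoint union of cosets
	$\Gamma g\gamma_1,\ldots,\Gamma g\gamma_m$ with $\gamma_i\in\Gamma$.
	If $\xi$ is a form on $X$, then so is
	\[
		T_g\xi=\frac1m\sum_{i=1}^m(g\gamma_i)^*\xi .
	\]
	If $\theta$ is another form on $X$, then applying \eqref{eq:unitary} to the $\gamma_i$ gives
	\begin{equation}
		\label{eq:hecke}
		\langle T_g\xi,\theta\rangle=\langle g^*\xi,\theta\rangle ,
	\end{equation}
	under either of the convergence conditions above.

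	\item
	\emph{Poincar\'e duality.}
	As $H^r(X)$ is finite dimensional, every linear functional on it is given by integration against a closed
	compactly supported $(2d-r)$-form.
	Using the Hodge star, we may write the functional as $[\xi]\mapsto\langle\xi,\theta\rangle$, where $\theta$ is a smooth
	compactly supported $r$-form on $X$, orthogonal to all exact forms.

	\item
	\emph{Invariant forms.}
	A bounded measurable $2$-form $\xi$ on $\cH$ which is fixed by $\G(\Q)$ is a constant multiple of $\omega$.
	Indeed, the integral of $g^*\xi$ against a test form is continuous in $g\in G$, so by density $\xi$ is fixed by $G$.
	It is then smooth, being equal to its convolution with a bump function on $G$ of integral $1$.
	Finally, the stabilizer of a point acts on the tangent space through the full group $\U(d)$,
	which fixes only one line of alternating $2$-forms.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

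In the next four lemmas, $\Gamma$ is a neat arithmetic subgroup and $X=X_\Gamma$.
The first lemma is the main step.
Its use of a nearest point is borrowed from a classical proof of the mean ergodic theorem (see \cite{ab}).
The idea of reaching an invariant class from the $\G(\Q)$-translates of a given one appears, at the level of cohomology,
in \cite{venkataramana} and in \cite{hill-fractional,hill-cusps}.

\begin{lemma}
	\label{lem:nearest}
	Let $\eta$ be an integrable $2$-form on $X$ with $\langle\eta,\omega\rangle\ne0$.
	If $\theta$ is a bounded $2$-form on $X$ such that $\langle g^*\eta,\theta\rangle=0$ for all $g\in\G(\Q)$,
	then $\langle\omega,\theta\rangle=0$.
\end{lemma}

\begin{proof}
	In the Hilbert space of square-integrable $2$-forms on $X$, which contains $\omega$, consider the set
	\[
		C=\big\{\xi \;:\; |\xi|\le1\text{ almost everywhere, and }
		\langle h^*\eta,\xi\rangle=0\text{ for all }h\in\G(\Q)\big\}.
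	\]
	It is convex and contains $0$.
	It is closed, by dominated convergence along a subsequence which converges almost everywhere.
	By \eqref{eq:unitary}, the two conditions defining $C$ are preserved by $\G(\Q)$-translation.
	They are also preserved by taking averages, so $T_gC\subset C$ for all $g\in\G(\Q)$.

	Let $\xi$ be the unique point of $C$ nearest to $\omega$, and let $g\in\G(\Q)$.
	By \eqref{eq:hecke}, the form $T_g\xi-g^*\xi$ is orthogonal to $\omega-T_g\xi$.
	Since $g^*\omega=\omega$, we have
	\[
		\|\omega-\xi\|^2=\|\omega-g^*\xi\|^2=\|\omega-T_g\xi\|^2+\|T_g\xi-g^*\xi\|^2 .
	\]
	As $T_g\xi$ lies in $C$, this forces $T_g\xi=\xi$, and then $g^*\xi=\xi$.
	Thus $\xi$ is fixed by $\G(\Q)$, and so is a multiple of $\omega$.
	But $\xi$ is orthogonal to $\eta$ and $\omega$ is not. Therefore $\xi=0$.

	For small real $t$ of either sign we have $t\theta\in C$, and hence $\|\omega-t\theta\|^2\ge\|\omega\|^2$.
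	This implies $\langle\omega,\theta\rangle=0$.
\end{proof}

\begin{lemma}
	\label{lem:span}
	Let $\eta$ be a smooth, closed, integrable $2$-form on $X$ with $\langle\eta,\omega\rangle\ne0$.
	Then $[\omega]\in H^2(X)$ is a finite linear combination of the classes $[T_g\eta]$ with $g\in\G(\Q)$.
\end{lemma}

\begin{proof}
	Take a linear functional on $H^2(X)$ which kills every $[T_g\eta]$, and represent it by a smooth compactly supported
	$2$-form $\theta$.
	By \eqref{eq:hecke}, $\theta$ is orthogonal to every $g^*\eta$.
	By Lemma~\ref{lem:nearest}, the functional kills $[\omega]$.
\end{proof}

A suitable form $\eta$ is provided by textbook Hodge theory on complete manifolds (compare \cite[Chapter V]{derham}).
We give the whole argument.

\begin{lemma}
	\label{lem:hodge}
	Suppose that a non-zero class in $H^1(X)$ is represented by a smooth square-integrable form $\phi$.
	Then there are smooth, closed, square-integrable $1$-forms $\alpha,\beta$ on $X$ with
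	$\langle\alpha\wedge\beta,\omega\rangle\ne0$.
\end{lemma}

\begin{proof}
	Let $\alpha$ be the projection of $\phi$ to the $L^2$-orthogonal complement of $\{\dd f:f\in C_c^\infty(X)\}$.
	Then $\dd\alpha=0$ and $\dd^*\alpha=0$ in the sense of distributions, so $\alpha$ is smooth and harmonic by elliptic regularity.
	By Poincar\'e duality, the orthogonal complement contains a form $\theta$ with $\langle\phi,\theta\rangle\ne0$.
	Hence $\alpha\ne0$.

	Let $\beta=I\alpha$, where $I$ is the complex structure on $1$-forms, with the sign for which $I\,\dd x=\dd y$
	when $x+iy$ is holomorphic.
	At each point we have $|\beta|=|\alpha|$, and the inner product of $\alpha\wedge\beta$ with $\omega$ is $|\alpha|^2$.
	Thus $\langle\alpha\wedge\beta,\omega\rangle=\|\alpha\|^2>0$.

	It remains to see that $\beta$ is closed.
	The Laplacian of a K\"ahler manifold commutes with $I$, so it kills $\beta$.
	Given $\chi\in C_c^\infty(X)$, put $A=(\|\chi\,\dd\beta\|^2+\|\chi\,\dd^*\beta\|^2)^{1/2}$.
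	Integration by parts and the Cauchy--Schwarz inequality give
	\[
		0=\langle\dd\beta,\dd(\chi^2\beta)\rangle+\langle\dd^*\beta,\dd^*(\chi^2\beta)\rangle
		\ge A^2-2A\,\|\beta\|\sup|\dd\chi| .
	\]
	As $X$ is complete, we can take $\chi=1$ on any given compact set with $\sup|\dd\chi|$ arbitrarily small.
	Hence $\dd\beta=0$.
\end{proof}

\begin{lemma}
	\label{lem:L2}
	If a non-zero class in $H^1(X)$ has a smooth square-integrable representative, then
	$\tilde\Gamma/n\Z$ is residually finite for every $n\ge0$.
\end{lemma}

\begin{proof}
	Take $\alpha,\beta$ from Lemma~\ref{lem:hodge}.
	The form $\eta=\alpha\wedge\beta$ is closed and integrable, so Lemma~\ref{lem:span} applies to it.
	Writing out the Hecke operators, we get
	\[
		\omega=\sum_{i=1}^r c_i\,g_i^*\alpha\wedge g_i^*\beta+\dd\lambda,
	\]
	with $c_i\in\R$, $g_i\in\G(\Q)$ and $\lambda$ a smooth $1$-form on $X$.
	All of these $1$-forms are invariant under $\Lambda=\Gamma\cap\bigcap_i g_i^{-1}\Gamma g_i$.
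	By Lemma~\ref{lem:criterion}, $\tilde\Lambda/n\Z$ is residually finite.
	It has finite index in $\tilde\Gamma/n\Z$, which is therefore residually finite as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Choose a neat subgroup $\Gamma_0$ of finite index in $\Gamma\cap\Gamma'$.
	The map $X_{\Gamma_0}\to X_{\Gamma'}$ is proper, so pulling back preserves inner classes.
	Pulling back is also injective on $H^1(X_{\Gamma'},\C)=\Hom(\Gamma',\C)$, because $\Gamma_0$ has finite index.
	Hence $X_{\Gamma_0}$ carries a closed compactly supported complex $1$-form which is not exact.
	Its real part or its imaginary part satisfies the hypothesis of Lemma~\ref{lem:L2}.
	So for every $n\ge0$, the finite index subgroup $\tilde\Gamma_0/n\Z$ of $\tilde\Gamma/n\Z$ is residually finite,
	and the theorem follows.
\end{proof}

\section{Non-vanishing of square-integrable classes}

To prove Theorem~\ref{thm:all}, we check that the hypothesis of Lemma~\ref{lem:L2} always holds at some level.
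We quote the following result, in which $d\ge 2$, $k$ and $J$ are arbitrary.

\begin{thm}[{Shimura \cite[Theorem 8.1]{shimura}; see also \cite[section 2.2]{dr}}]
	There is an arithmetic subgroup $\Gamma'\subset\G(\Q)$ with $H^1(X_{\Gamma'},\C)\ne0$.
\end{thm}

We also need the shape of the cusps (see \cite{borel} for reduction theory and \cite[Chapter 4]{goldman} for the coordinates).
Let $\Gamma$ be neat.
Outside a compact set, $X_\Gamma$ is a finite disjoint union of cusp neighbourhoods
\[
	U=(\Gamma_U\backslash N)\times(0,\infty).
\]
Here $N$ is the Heisenberg group, with centre $\R$ and quotient map $z:N\to\C^{d-1}$.
The group $\Gamma_U$ is a cocompact lattice in $N$; it meets the centre in an infinite cyclic group, and
$z(\Gamma_U)$ is a lattice in $\C^{d-1}$.
Up to a constant factor, the metric on $U$ is
\[
	\dd t^2+e^{-2t}|\dd z|^2+e^{-4t}\vartheta^2,
\]
where $t\in(0,\infty)$ and $\vartheta$ is a left-invariant $1$-form on $N$ which is non-zero on the centre.
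In particular, the volume of the cross-section at height $t$ is proportional to $e^{-2dt}$.

The next lemma is a known part of the comparison between ordinary and $L^2$-cohomology (see \cite[section 2.1]{dr}),
but a direct proof is short.

\begin{lemma}
	\label{lem:cusp}
	If $\Gamma$ is neat, then every class in $H^1(X_\Gamma)$ has a smooth square-integrable representative.
\end{lemma}

\begin{proof}
	Let $\phi$ be a smooth closed $1$-form, and let $U$ be a cusp neighbourhood.
	Since $d\ge2$, the group $\Gamma_U$ is not abelian, so its commutator subgroup has finite index in the
	infinite cyclic group $\Gamma_U\cap\ker z$.
	The period homomorphism $\Gamma_U\to\R$ of $\phi$ therefore factors through $z(\Gamma_U)$, and equals
	$\ell\circ z$ for some $\R$-linear map $\ell:\C^{d-1}\to\R$.
	Hence $\phi=\dd(\ell\circ z)+\dd f$ on $U$, for a smooth function $f$ on $U$.

	Let $\chi(t)$ be a smooth function which is $0$ for $t\le1$ and $1$ for $t\ge2$.
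	After subtracting $\dd(\chi f)$ from $\phi$ in each cusp, we have $\phi=\dd(\ell\circ z)$ for $t\ge2$, so that
	$|\phi|^2=O(e^{2t})$.
	The lemma follows, since $e^{2t}e^{-2dt}$ is integrable on $(0,\infty)$ when $d\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
	Take $\Gamma'$ from Shimura's theorem, and let $\Gamma_0$ be a neat subgroup of finite index in $\Gamma\cap\Gamma'$.
	As in the proof of Theorem~\ref{thm:main}, we have $H^1(X_{\Gamma_0})\ne0$.
	By Lemmas~\ref{lem:cusp} and~\ref{lem:L2}, the group $\tilde\Gamma_0/n\Z$ is residually finite for every $n\ge0$.
	Hence so is $\tilde\Gamma/n\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab}
L.~Alaoglu and G.~Birkhoff,
\emph{General ergodic theorems},
Ann. of Math. (2) \textbf{41} (1940), 293--309.

\bibitem{borel}
A.~Borel,
\emph{Introduction aux groupes arithm\'etiques},
Hermann, Paris, 1969.

\bibitem{chen}
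K.-T.~Chen,
\emph{Iterated path integrals},
Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{deligne}
P.~Deligne,
\emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques},
C. R. Acad. Sci. Paris S\'er. A-B \textbf{287} (1978), A203--A208.

\bibitem{dr}
M.~Dimitrov and D.~Ramakrishnan,
\emph{Arithmetic quotients of the complex ball and a conjecture of Lang},
Doc. Math. \textbf{20} (2015), 1185--1205.

\bibitem{goldman}
W.~M.~Goldman,
\emph{Complex hyperbolic geometry},
Oxford University Press, 1999.

\bibitem{hill-fractional}
R.~M.~Hill,
\emph{Fractional weight multiplier systems on $\SU(d,1)$},
arXiv:2108.04538.

\bibitem{hill-cusps}
R.~M.~Hill,
\emph{Residual finiteness of extensions of arithmetic subgroups of $\SU(d,1)$ with cusps},
arXiv preprint, March 2022.

\bibitem{hill-picard}
R.~M.~Hill,
\emph{Residual finiteness and cuspidal cohomology of Picard modular surfaces},
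arXiv:2609.07639.

\bibitem{pr}
V.~Platonov and A.~Rapinchuk,
\emph{Algebraic groups and number theory},
Academic Press, 1994.

\bibitem{derham}
G.~de~Rham,
\emph{Differentiable manifolds},
Springer, 1984.

\bibitem{shimura}
G.~Shimura,
\emph{Automorphic forms and the periods of abelian varieties},
J. Math. Soc. Japan \textbf{31} (1979), 561--592.

\bibitem{st1}
M.~Stover and D.~Toledo,
\emph{Residually finite lattices in $\widetilde{\mathrm{PU}}(2,1)$ and fundamental groups of smooth projective surfaces},
arXiv:2105.12772.

\bibitem{st2}
M.~Stover and D.~Toledo,
\emph{Residual finiteness for central extensions of lattices in $\mathrm{PU}(n,1)$ and negatively curved projective varieties},
arXiv:2108.12404.

\bibitem{venkataramana}
T.~N.~Venkataramana,
\emph{Cohomology of compact locally symmetric spaces},
Compositio Math. \textbf{125} (2001), 221--253.

\end{thebibliography}

\end{document}
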